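\documentclass[leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\Y{\mathbb Y}
\def\bs{\setminus}
\numberwithin{equation}{section}
\newtheorem*{varthm}{Theorem 2.3}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{pro}[equation]{Proposition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{thm}[equation]{Theorem}

\begin{document}

\centerline{\Large\textbf{A short proof of the minimality of $Y\times Y$}}

\vskip 1cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\large\textbf{Abstract.}}

We give an elementary proof of Liang's theorem that the product of two 1-dimensional $\Y$ sets is an Almgren minimal cone in $\R^4$. We select nine subsets of a competitor by counting preimages modulo 2, and estimate their projections by the inequality $2ab\le a^2+b^2$. No currents, polyhedral approximation or case analysis are needed. A separate slicing argument gives the topological minimality as well.

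\bigskip

\textbf{AMS classification.} 28A75, 49Q20

\bigskip

\textbf{Key words.} Minimal cones, Projections, Degree modulo 2, Hausdorff measure.

\setcounter{section}{-1}

\section{Introduction and preliminaries}

Our aim is to give a short proof of a theorem of X.~Liang \cite{YXY} on the cone $Y\times Y\subset\R^4$, where $Y\subset\R^2$ consists of three half lines issuing from the origin at $120^\circ$ angles. The setting is Almgren's model for soap films \cite{Al76}.

\begin{defn}[Almgren competitor]
Let $\varphi_t:\R^n\to\R^n$, $0\le t\le1$, be a homotopy from the identity to a Lipschitz map $\varphi_1$. Suppose that one bounded set contains all the points moved by the $\varphi_t$, together with their images. Then $\varphi_1(E)$ is called an Almgren competitor for the closed set $E$.
\end{defn}

\begin{defn}[Almgren minimal set]
A closed set $E\subset\R^n$ of locally finite $H^d$ measure is Almgren minimal of dimension $d$ if each of its Almgren competitors $F$ satisfies
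\begin{equation}\label{min}
H^d(E\bs F)\le H^d(F\bs E).
\end{equation}
\end{defn}

By the theorems of Taylor \cite{Ta} in $\R^3$ and David \cite{DJT,DEpi} in $\R^n$, minimal cones are the local models for 2-dimensional minimal sets. There are three such cones in $\R^3$, and the list in $\R^4$ is unknown. David proposed $Y\times Y$ as a candidate \cite{DEpi}, and Liang proved the following.

\begin{varthm}
The cone $Y\times Y$ is Almgren minimal of dimension 2 in $\R^4$.
\end{varthm}

The difficulty is that $\varphi_1$ may send several sheets onto one, whose area is then counted only once. In codimension 1 this is handled by the paired calibrations of Brakke \cite{Br91} and Lawlor and Morgan \cite{LM94}. These rely on the regions separated by a competitor, and in codimension 2 there are no such regions.

Two proofs are known to us. Liang \cite{YXY} replaces the competitor by a polyhedral one, using the approximation theorems of Feuvrier \cite{Fv}, and finds in it nine simplicial chains modulo 2. She classifies their possible overlaps, and bounds the norms of the resulting signed sums of 2-vectors case by case. Recently Huang, Liang and Zhang \cite{HLZ} proved the Almgren minimality of all products of two regular simplex-skeleton cones, a family that includes $Y\times Y$. They work with currents modulo 2 and their local multiplicity matrices, and obtain the pointwise bound from a quadratic symmetry identity and an operator norm estimate.

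We keep from \cite{YXY} the nine sheets of $Y\times Y$, their relations modulo 2, and the nine projections. Adding areas of projections to bound unoriented area is an older idea; see Morgan \cite{Mo}. The use in this problem of an identity such as (\ref{frame}) below is due to \cite{HLZ}. Our simplifications are the following.

$1^\circ$ The nine pieces of a competitor are given explicitly: a point belongs to a piece when it has an odd number of preimages in the corresponding sheet. This is the multiplicity that a current modulo 2 would have, but we need neither currents nor an auxiliary class of competitors. The only topology used is the winding number of a plane curve.

$2^\circ$ We bound the Jacobian of the projection with indices $(i,j)$ by a term depending only on $i$ plus a term depending only on $j$. It is then enough to know that no point lies in three pieces of one row or column. No overlap has to be identified, and no norm of a 2-vector or of a matrix has to be estimated.

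Sections 1 and 2 carry out these two steps and contain the whole proof of Theorem \ref{al}. Besides the winding number, they use only Rademacher's theorem and the area formula.

Sections 3 and 4 are not needed for Theorem \ref{al}. They recover the two stronger minimality statements of \cite{YXY}, in which competitors are closed sets with no parametrization. There a slicing argument takes the place of the polyhedral approximation.

\medskip

\noindent\textbf{Notation}

$H^d$ is Hausdorff measure, and $|A|$ is the Lebesgue outer measure of $A\subset\R^2$. Points of $\R^4$ are written $z=(x,y)$ with $x,y\in\R^2$. The indices $i,j$ run over $\{1,2,3\}$.

Let $a_1,a_2,a_3$ be the unit vectors along the branches of $Y$, and let $e_i$ be $a_i$ rotated by $90^\circ$. Since $\sum_{k=1}^3\cos^2(\theta+2k\pi/3)=3/2$ for all $\theta$,
\begin{equation}\label{frame}
\sum_i(x\cdot e_i)^2=\tfrac32|x|^2\quad\mbox{for }x\in\R^2.
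\end{equation}

Set $E=Y\times Y$, $\Omega=\{|x|\le1,\ |y|\le1\}$ and $K=E\cap\Omega$. Then $K$ is made of nine unit squares, and $H^2(K)=9$. Set also
\[
V_i=\bigcup_{k\ne i}[0,a_k],\qquad p_{ij}(x,y)=(x\cdot e_i,\ y\cdot e_j),\qquad Q=\Big[-\tfrac{\sqrt3}2,\tfrac{\sqrt3}2\Big]^2,
\]
so that $|Q|=3$. The two numbers $a_k\cdot e_i$, $k\ne i$, are $\sqrt3/2$ and $-\sqrt3/2$. Hence $p_{ij}$ maps the \emph{sheet} $V_i\times V_j$ bijectively onto $Q$, with a Lipschitz inverse $\sigma_{ij}$. The boundary $\gamma_{ij}=\sigma_{ij}(\partial Q)$ of the sheet lies in $\partial\Omega$.

A family of nine sets $F_{ij}$ is called \emph{sparse} if
\[
F_{i1}\cap F_{i2}\cap F_{i3}=\emptyset=F_{1j}\cap F_{2j}\cap F_{3j}\quad\mbox{for all }i,j.
\]

\section{Decomposition of an Almgren competitor}

\begin{pro}\label{dec}
Let $f:K\to\R^4$ be Lipschitz and equal to the identity on $K\cap\partial\Omega$. Then $f(K)$ contains a sparse family of $H^2$-measurable sets $F_{ij}$ with $|p_{ij}(F_{ij})|\ge3$.
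\end{pro}

\begin{proof}
Let $N_{ij}(z)$ be the number of preimages of $z$ under $f$ in $V_i\times V_j$. By the area formula for $f\circ\sigma_{ij}$ (\cite{Fe}, 3.2.3), $N_{ij}$ is $H^2$-measurable and finite almost everywhere. Let $Z$ consist of the points where some $N_{ij}$ is infinite, and of the images of the six segments of $K$ on which $x=0$ or $y=0$. Then $H^2(Z)=0$. Set
\[
F_{ij}=\{z\in f(K)\bs Z:\ N_{ij}(z)\mbox{ is odd}\}.
\]

A point $(x,y)\in K$ with $y\ne0$ lies in none or exactly two of the sheets $V_i\times V_1$, $V_i\times V_2$, $V_i\times V_3$. So $N_{i1}+N_{i2}+N_{i3}$ is even outside $Z$, and its three terms cannot all be odd. The same holds for columns, hence the family is sparse.

Now fix $i,j$. The map $g=p_{ij}\circ f\circ\sigma_{ij}:Q\to\R^2$ is Lipschitz and is the identity on $\partial Q$. We recall why almost every $w\in Q$ has an odd number of preimages. By Rademacher's theorem and the area formula, for almost every $w$ interior to $Q$ the differential of $g$ exists and is invertible at each $u\in g^{-1}(w)$. Comparing $g$ with its differential, we see that $u$ is isolated in $g^{-1}(w)$, and that the image of a small circle around $u$ winds $\pm1$ times around $w$. Thus the compact set $g^{-1}(w)$ is finite. These numbers $\pm1$ add up to the winding number of $g|_{\partial Q}$ around $w$, which is 1, so there is an odd number of them.

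Finally,
\[
\#g^{-1}(w)=\sum_{z\in p_{ij}^{-1}(w)}N_{ij}(z).
\]
When this sum is odd, so is one of its terms. If moreover $w$ is outside the null set $p_{ij}(Z)$, the corresponding $z$ lies in $F_{ij}$. Hence $p_{ij}(F_{ij})$ contains almost all of $Q$.
\end{proof}

\section{The calibration and the Almgren minimality}

\begin{lem}\label{cal}
Let $R\subset\R^4$ be a 2-rectifiable Borel set with $H^2(R)<\infty$, and let $(F_{ij})$ be a sparse family of $H^2$-measurable subsets of $R$. Then
\[
\sum_{i,j}|p_{ij}(F_{ij})|\le3H^2(R).
\]
\end{lem}

\begin{proof}
At almost every $z\in R$ there is an approximate tangent plane. Let $(x,y),(x',y')$ be an orthonormal basis of it. The Jacobian of $p_{ij}$ on this plane is
\[
\begin{split}
J_{ij}(z)&=\big|(x\cdot e_i)(y'\cdot e_j)-(x'\cdot e_i)(y\cdot e_j)\big|\\
&\le\tfrac12\big[(x\cdot e_i)^2+(x'\cdot e_i)^2\big]+\tfrac12\big[(y\cdot e_j)^2+(y'\cdot e_j)^2\big].
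\end{split}
\]
Sum over the pairs $(i,j)$ such that $z\in F_{ij}$. Each value of $i$ occurs at most twice, and so does each value of $j$. Hence by (\ref{frame}),
\begin{equation}\label{pt}
\sum_{i,j}1_{F_{ij}}(z)J_{ij}(z)\le\tfrac32\big(|x|^2+|x'|^2+|y|^2+|y'|^2\big)=3.
\end{equation}
The area formula on rectifiable sets (\cite{Fe}, 3.2.20) gives $|p_{ij}(F_{ij})|\le\int_{F_{ij}}J_{ij}\,dH^2$. We conclude by integrating (\ref{pt}) over $R$.
\end{proof}

\begin{thm}\label{al}
The cone $Y\times Y$ is Almgren minimal of dimension 2 in $\R^4$.
\end{thm}

\begin{proof}
Let $F=f(E)$, with $f=\varphi_1$, be an Almgren competitor. As $E$ is a cone, we may assume after a dilation that the points moved by $f$, and their images, lie in the interior of $\Omega$. Then $F\bs\Omega=E\bs\Omega$, and $F\cap\Omega=f(K)$ is a compact rectifiable set of finite measure. Proposition \ref{dec} and Lemma \ref{cal} give $27\le3H^2(f(K))$, that is,
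\[
H^2(E\cap\Omega)=9\le H^2(F\cap\Omega).
\]
Subtracting $H^2(E\cap F\cap\Omega)$ gives (\ref{min}).
\end{proof}

\section{Decomposition of a closed set}

For a set with no parametrization, we replace the parity of $N_{ij}(z)$ by a test on small circles around $z$. From now on, homology has coefficients in $\Z_2=\Z/2\Z$, and circles and discs are Euclidean.

\begin{defn}
A linking system for a closed set $G\subset\R^4$ is a family of nine homomorphisms $\alpha_{ij}:H_1(\R^4\bs G)\to\Z_2$ such that $\sum_j\alpha_{ij}=0$ for each $i$ and $\sum_i\alpha_{ij}=0$ for each $j$. A circle $c$ is then called $(i,j)$-linked if it misses $G$ and $\alpha_{ij}(c)=1$.
\end{defn}

We use two classical facts.

(a) \emph{Eilenberg's inequality} (\cite{Fe}, 2.10.25). If $h:\R^4\to\R^m$ is 1-Lipschitz and $A\subset\R^4$, then $\int^*H^k(A\cap h^{-1}(w))\,dw\le C_{k,m}H^{k+m}(A)$, with $C_{0,m}=1$.

(b) \emph{The upper density bound} (\cite{Ma}, Theorem 6.2). If a closed set $A$ has locally finite $H^1$ measure, then $\limsup_{r\to0}H^1(A\cap B(z,r))/(2r)\le1$ for $H^1$-almost every $z\in A$.

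Recall also that projections of Borel sets are Lebesgue measurable.

\begin{pro}\label{slice}
Let $G\subset\R^4$ be a closed set of locally finite $H^2$ measure, with a linking system. Then $G$ contains a sparse family of Borel sets $G_{ij}$ with the following property: for almost every $w\in\R^2$, each disc in the plane $p_{ij}^{-1}(w)$ whose boundary is $(i,j)$-linked meets $G_{ij}$.
\end{pro}

\begin{proof}
Let $c_{ij}(z,r)$ be the circle of center $z$ and radius $r$ in $z+\ker p_{ij}$. Let $A_{ij}$ be the set of $z\in G$ such that $c_{ij}(z,r)$ is $(i,j)$-linked for all small $r$. This is a Borel set, because being $(i,j)$-linked for all $r\in[1/m,1/k]$ is an open condition on $z$.

By (a), $G\cap p_{ij}^{-1}(w)$ is locally finite for almost every $w$. Take a disc in such a plane, with $(i,j)$-linked boundary. This boundary is homologous in $\R^4\bs G$ to the sum of small circles around the points of $G$ in the disc. One of these circles is $(i,j)$-linked, and its center lies in $A_{ij}$.

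Set $T_i=\bigcap_jA_{ij}$, $T'_j=\bigcap_iA_{ij}$ and $G_{ij}=A_{ij}\bs(T_i\cup T'_j)$. This family is sparse, so it remains to show that $p_{ij}(T_i)$ and $p_{ij}(T'_j)$ are null. By symmetry we only treat $T_i$.

Let $P_s$ be the hyperplane $\{x\cdot e_i=s\}$, and let $z\in T_i\cap P_s$. For small $r$, the three circles $c_{ij}(z,r)$, $j=1,2,3$, lie on the 2-sphere $S=P_s\cap\partial B(z,r)$. Being linked, they are nonzero in $H_1(S\bs G)$. If $S\cap G$ had at most two points, this group would have at most one nonzero element. The three circles would then have the same class $c$, and
\[
0=\alpha_{i1}(c)+\alpha_{i2}(c)+\alpha_{i3}(c)=1+1+1=1\quad\mbox{in }\Z_2,
\]
which is absurd. So $S\cap G$ has at least three points for all small $r$. Applying (a) to the distance from $z$, we get
\[
H^1(G\cap P_s\cap B(z,r))\ge3r\quad\mbox{for all small }r.
\]
For almost every $s$, the set $G\cap P_s$ has locally finite $H^1$ measure by (a), and then (b) forces $H^1(T_i\cap P_s)=0$. By Fubini's theorem, $|p_{ij}(T_i)|=0$.
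\end{proof}

\section{Topological minimality of $Y\times Y$}

Here are the two other classes of competitors considered in \cite{YXY}. Let $C$ be the closed triangle with vertices $a_1,a_2,a_3$, and set $D=C\times C$, so that $E\cap D=K$.

\begin{defn}
Let $F\subset\R^4$ be closed.

$1^\circ$ $F$ is a topological competitor for $E$ if, for some ball $B$, we have $F\bs B=E\bs B$, and every finite sum of disjoint circles in $\R^4\bs(B\cup E)$ that vanishes in $H_1(\R^4\bs F)$ also vanishes in $H_1(\R^4\bs E)$.

$2^\circ$ $F$ is a fundamental competitor for $E$ if it agrees with $E$ outside the interior of $D$, and every $\gamma_{ij}$ vanishes in the singular homology group $H_1(F\cap D)$.
\end{defn}

The next statement contains Theorems 3.1 and 5.8 of \cite{YXY}.

\begin{thm}
Every topological or fundamental competitor $F$ for $E=Y\times Y$ satisfies $H^2(E\bs F)\le H^2(F\bs E)$.
\end{thm}

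\begin{proof}
Let $E_{ij}$ be the cone generated by $V_i\times V_j$. With the point at infinity added, it is a 2-cycle modulo 2 in the sphere $\R^4\cup\{\infty\}$. Let $\lambda_{ij}:H_1(\R^4\bs E)\to\Z_2$ be the linking number with $E_{ij}$. Each face of $E$ lies in none or two of the $E_{ij}$ of a given row or column, so $(\lambda_{ij})$ is a linking system for $E$.

\medskip

\emph{Step 1. There are a closed ball $B$ with $F\bs B=E\bs B$, and a linking system $(\alpha_{ij})$ for $F$, such that}
\begin{equation}\label{agree}
\alpha_{ij}(c)=\lambda_{ij}(c)\quad\mbox{for every circle }c\subset\R^4\bs(B\cup E).
\end{equation}

It suffices to find $\alpha_{ij}$ for $i,j\le2$. The row and column relations then define the other five, and (\ref{agree}) follows for them by addition.

Let $F$ be a topological competitor. Enlarging its ball $B$, we may take it closed. Finitely many circles in the open set $\R^4\bs(B\cup E)$ can be made disjoint by small translations, which do not change their classes. So (\ref{agree}) gives a well defined linear form on the subspace of $H_1(\R^4\bs F)$ spanned by such circles. We extend it linearly to the whole $\Z_2$-vector space.

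Let $F$ be a fundamental competitor. Take $B\supset D$, and a chain $\Gamma_{ij}$ in $F\cap D$ with boundary $\gamma_{ij}$. Replacing the sheet $V_i\times V_j$ by $\Gamma_{ij}$ in $E_{ij}$ gives a cycle in $F\cup\{\infty\}$. Let $\alpha_{ij}$ be the linking number with this cycle. It differs from $E_{ij}$ by a cycle in $B$, which bounds in $B$, and (\ref{agree}) follows.

\medskip

\emph{Step 2. Linked discs.} After enlarging $B$ and dilating, we may assume that $B=\overline B(0,\frac12)$. As in Theorem \ref{al}, it is enough to prove $H^2(F\cap\Omega)\ge9$, and we may suppose that this measure is finite.

Fix $i,j$, and let $w$ be an interior point of $Q$ with both coordinates nonzero. Since $a_i\cdot e_i=a_j\cdot e_j=0$, the plane $p_{ij}^{-1}(w)$ meets $E$ only at $\sigma_{ij}(w)$, where it crosses a face of $E_{ij}$ transversally. Let $\Delta_w$ be the closed disc of radius 2 centered at $\sigma_{ij}(w)$ in this plane. Its boundary misses $B$, because $|\sigma_{ij}(w)|<\sqrt2$. By (\ref{agree}), and since $F\subset E\cup B$,
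\begin{equation}\label{disc}
\partial\Delta_w\mbox{ is $(i,j)$-linked, and }\Delta_w\mbox{ meets }F\mbox{ only in the interior of }\Omega.
\end{equation}
As $F$ is closed, both properties persist when the disc is moved slightly.

\medskip

\emph{Step 3. The estimate.} The Besicovitch--Federer theorem (\cite{Ma}, Theorems 15.6 and 18.1) says that a Borel set of finite $H^2$ measure is the union of a rectifiable Borel set $R$ and a set $U$ whose orthogonal projection on almost every 2-plane is null. Write $F\cap\Omega=R\cup U$ in this way. Almost every rotation $\rho$ of $\R^4$ then satisfies $|p_{ij}(\rho U)|=0$ for all $i,j$. Choose such rotations $\rho_n$ tending to the identity.

Apply Proposition \ref{slice} to $\rho_nF$, with the linking system carried over by $\rho_n$, and call the resulting sets $G^n_{ij}$. For each $w$ as in Step 2, the disc $\rho_n^{-1}\Delta_w$ satisfies (\ref{disc}) when $n$ is large. So for almost every $w\in Q$ and all large $n$, the disc $\Delta_w$ contains a point of $G^n_{ij}\cap\rho_n(R\cup U)$. If $w$ is also outside the null set $\bigcup_np_{ij}(\rho_nU)$, this point lies in $\rho_nR$. Fatou's lemma and Lemma \ref{cal} now give
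\[
27=9|Q|\le\liminf_{n\to\infty}\sum_{i,j}\big|p_{ij}(G^n_{ij}\cap\rho_nR)\big|\le3H^2(R)\le3H^2(F\cap\Omega).\qedhere
\]
\end{proof}

\end{document}
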